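\documentclass[11pt, a4paper]{amsart}

\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\JIrr}{JIrr}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs for $(P,\phi)$-Tamari and higher torsion lattices of type $\mathbf{A}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Segovia (2026) proved that the $(P,\phi)$-Tamari lattices are join-semidistributive, join-extremal and left modular, that they include the lattices of higher torsion classes of the higher Auslander algebras of type $\mathbf{A}$, and that the lattices coming from the higher Nakayama algebras of type $\mathbf{A}$ are quotients of the latter. We give a shorter proof of these results. The lattice properties, including join-congruence uniformity and EL-shellability, follow from two lemmas on the difference of two nested closed sets. The quotient statement follows from an explicit formula that extends a Nakayama torsion class to an Auslander one. The Auslander and Nakayama cases are treated together, and no join is ever computed.
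\end{abstract}

\maketitle

\section{Introduction}

The Tamari lattice can be realized as a family of order filters in a disjoint union of chains, singled out by one closure rule. Segovia \cite{Seg25a,Seg26} replaced these chains by the principal order ideals of a poset $P$ taken along a chain $\phi$, and obtained the $(P,\phi)$-Tamari lattices. Our aim is to show that their main properties can be read directly from the closure rule.

The motivation for these lattices comes from higher homological algebra. The $d$-torsion classes of J\o rgensen \cite{Jor16} form a lattice by work of August \textit{et al.} \cite{AHJ+25}, who also described them combinatorially for the higher Auslander and Nakayama algebras of type $\mathbf{A}$. Unlike lattices of ordinary torsion classes \cite{DIRRT23}, these need not be semidistributive. The main result of \cite{Seg26} has three parts. Every finite $(P,\phi)$-Tamari lattice is join-semidistributive, join-congruence uniform, join-extremal and left modular. The Auslander lattices are $(P,\phi)$-Tamari lattices. The Nakayama lattices are lattice quotients of the Auslander lattices. We reprove all three parts in full generality, together with the accompanying statements on EL-labellings and Kupisch congruences. We do not revisit the enumerative results of \cite{Seg26} or its finer structural descriptions, such as that of the meet-irreducibles.

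The proof in \cite{Seg26} is the only one we know. It obtains left modularity from a criterion of \cite{Seg25b} that compares two edge-labellings, and the EL property from a theorem of Liu \cite{Liu99}. It obtains join-congruence uniformity from a case analysis of the join dependency relation. The quotient statement uses that analysis, the description of congruences by this relation, and a nested induction on completions. We need none of these steps. Given closed sets $T\subsetneq T'$, we pick an extreme element of $T'\setminus T$ and use it either to shrink $T'$ (Lemma~\ref{lem:remove}) or to enlarge $T$ (Lemma~\ref{lem:add}). Each lattice property then takes a few lines. For the quotient, we write down a right adjoint of the restriction map (Lemma~\ref{lem:extend}). Only two results are quoted: the description in \cite{AHJ+25} of the lattices under study, and Day's criterion, which is needed for join-congruence uniformity alone.

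Several ingredients are borrowed. The order $\prec$, the labelling $\omega$, the Kupisch-like series, and the idea of simplifying the conditions of \cite{AHJ+25} by means of a shifted sequence all come from \cite{Seg26}. Taking the first element of a difference of two sets is the defining device of Armstrong's supersolvable antimatroids \cite{Arm09}, and Lemma~\ref{lem:remove} resembles an argument of Backman and Danner for building sets \cite{BD24}. The lattices in those two papers are graded, while ours in general are not. For ordinary torsion classes, semidistributivity and the quotient property of restriction are in \cite{DIRRT23}. Longest chains of $d$-torsion classes were recently studied by algebraic methods in \cite{BJS26}. Finally, an example in \cite{CS26} shows that a join-semidistributive and join-extremal lattice need not be shellable, so left modularity requires its own argument.

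Section~\ref{sec:background} fixes terminology and recalls the two quoted results. Section~\ref{sec:tamari} contains the general theory: the lattice properties are Theorems~\ref{thm:jsd} and~\ref{thm:lm}, and the labelling and the congruences are treated in Section~\ref{sec:labels}. In Section~\ref{sec:examples} we deduce the results on higher torsion classes (Theorems~\ref{thm:aus} and~\ref{thm:nak}). Section~\ref{sec:questions} closes with a question.

\section{Background}
\label{sec:background}

\subsection{Posets and lattices}

An \emph{order filter} of a poset $Q$ is an upward closed subset. For $q\in Q$, we write $I_Q(q)$ for the set of elements $\leq q$. Cover relations are written $x\lessdot y$.

Let $L$ be a finite lattice. Its \emph{length} $\ell(L)$ is the largest number of steps in a chain. An element $a$ is \emph{join-irreducible} if it covers exactly one element $a_*$, and $\JIrr(L)$ is the set of such elements. The lattice $L$ is
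\begin{itemize}
\item \emph{join-semidistributive} if $x\vee y=x\vee z$ implies $x\vee y=x\vee(y\wedge z)$;
\item \emph{join-extremal} if $\ell(L)=|\JIrr(L)|$;
\item \emph{left modular} if it has a maximal chain in which every element $a$ satisfies $(x\vee a)\wedge y=x\vee(a\wedge y)$ for all $x\leq y$;
\item \emph{join-congruence uniform}, or lower bounded, if it can be built from the one-element lattice by repeatedly doubling lower pseudo-intervals.
\end{itemize}
We use the last notion only through the following criterion. For distinct $a,b\in\JIrr(L)$, write $a\,D\,b$ if some $p\in L$ satisfies $a\leq b\vee p$ and $a\not\leq b_*\vee p$.

\begin{proposition}[{\cite{Day79}, \cite[Chapter II]{FJN95}}]
\label{prop:day}
A finite lattice is join-congruence uniform if and only if its relation $D$ has no cycle.
\end{proposition}

A labelling of the cover relations of $L$ by a totally ordered set is an \emph{EL-labelling} if every interval has exactly one maximal chain with increasing labels, and this chain is lexicographically smaller than all other maximal chains of the interval \cite{BW96}.

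\subsection{Higher torsion classes}
\label{sec:torsion}

Fix $n,d\geq 1$. Let $os_n^d$ be the set of sequences $x=(x_1\leq\dots\leq x_d)$ with entries in $\{0,\dots,n-1\}$. It is a lattice for the componentwise order. For $x,z\in os_n^{d+1}$, the notation $x\rightsquigarrow\tau_d(z)$ stands for
\[
x_1\leq z_1-1\leq x_2\leq z_2-1\leq\dots\leq x_{d+1}\leq z_{d+1}-1 .
\]
A \emph{Kupisch series} is a sequence of integers $\underline l=(l_0,\dots,l_{n-1})$ with $l_0=1$ and $2\leq l_i\leq l_{i-1}+1$ for $i\geq 1$. Put
\[
os_{\underline l}^{d+1}=\{y\in os_n^{d+1}\mid y_1\geq y_{d+1}-l_{y_{d+1}}+1\}.
\]
Let $L_{\underline l}^d$ be the lattice of $d$-torsion classes of the higher Nakayama algebra attached to $\underline l$ and $d$. The series $\underline l=(1,2,\dots,n)$ gives the higher Auslander algebra of type $\mathbf{A}_n$. In that case $os_{\underline l}^{d+1}=os_n^{d+1}$, and the lattice is denoted $L_n^d$.

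\begin{theorem}[{\cite[Theorems 5.13 and 6.1]{AHJ+25}}]
\label{thm:august}
The lattice $L_{\underline l}^d$ is identified with the set, ordered by inclusion, of all $T\subseteq os_{\underline l}^{d+1}$ such that:
\begin{enumerate}
\item if $x\in T$ and $y\in os_{\underline l}^{d+1}$ satisfy $x\leq y$ and $x_{d+1}=y_{d+1}$, then $y\in T$;
\item if $x,z\in T$ satisfy $x\rightsquigarrow\tau_d(z)$, and $y\in os_{\underline l}^{d+1}$ has $y_k\in\{x_k,z_k\}$ for all $k$, then $y\in T$.
\end{enumerate}
\end{theorem}

No other representation theory is needed.

\section{$(P,\phi)$-Tamari lattices}
\label{sec:tamari}

\subsection{Definition of the lattices}

Let $P$ be a poset with finite principal order ideals, and let $\phi(0)<\dots<\phi(n-1)$ be a chain in $P$. Put
\[
\cC=\{(x,i)\mid 0\leq i<n,\ x\leq\phi(i)\},
\]
ordered by $(x,i)\leq(y,j)$ if and only if $i=j$ and $x\leq y$. The elements with second coordinate $i$ form the \emph{$i$-th component} of $\cC$.

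To cover the Nakayama case at the same time, we state Segovia's definition relative to an order filter $R$ of $\cC$.

\begin{definition}
An order filter $T$ of $\cC$ with $T\subseteq R$ is \emph{$R$-torclosed} if, for all $i<j$,
\begin{equation}
\tag{$*$}\label{rule}
(x,i)\in T,\quad (\phi(i+1),j)\in T,\quad (x,j)\in R\qquad\Longrightarrow\qquad (x,j)\in T .
\end{equation}
These sets include $R$ and are stable under intersection, so they form a lattice $\Tam_R$ under inclusion. For $R=\cC$ they are called \emph{torclosed}, and $\Tam_{\cC}$ is the \emph{$(P,\phi)$-Tamari lattice} $\Tam(P,\phi)$.
\end{definition}

For $e\in R$, let $J_e=\{f\in\cC\mid f\geq e\}$. The sets $J_e$ and $J_e\setminus\{e\}$ are $R$-torclosed, because the first two hypotheses of \eqref{rule} involve different components. An order filter properly contained in $J_e$ omits $e$, so $J_e$ is join-irreducible with $(J_e)_*=J_e\setminus\{e\}$. Every $T\in\Tam_R$ is the union of the $J_e$ with $e\in T$. Hence
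\begin{equation}
\label{eq:jirr}
\JIrr(\Tam_R)=\{J_e\mid e\in R\}.
\end{equation}

\subsection{Lattice properties}

Define the \emph{weight} of $(y,j)\in R$ as the pair
\[
w(y,j)=\bigl(j,\ |\{k\leq j\mid \phi(k)\not\leq y\}|\bigr).
\]
Weights are compared lexicographically.

\begin{lemma}
\label{lem:remove}
Let $T\subsetneq T'$ in $\Tam_R$, and let $c$ be an element of minimum weight in $T'\setminus T$. Then $T'\setminus I_{\cC}(c)$ is $R$-torclosed. Consequently, if $T'=X\vee Y$, then $c\in X\cup Y$.
\end{lemma}

\begin{proof}
The set $T'\setminus I_{\cC}(c)$ is an order filter. Suppose that it contains $(x,i)$ and $t=(\phi(i+1),j)$, with $i<j$, but not $(x,j)\in R$. Since $(x,j)\in T'$ by \eqref{rule}, we have $(x,j)\leq c$. Write $c=(y,j)$. As $t\not\leq c$, none of $\phi(i+1),\dots,\phi(j)$ is below $y$, and so
\[
w(x,i)<w(t)=(j,\,j-i-1)<(j,\,j-i)\leq w(c).
\]
By the choice of $c$, both $(x,i)$ and $t$ lie in $T$. Then $(x,j)\in T$ by \eqref{rule}, whence $c\in T$, a contradiction.

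For the last claim, an order filter that omits $c$ is disjoint from $I_{\cC}(c)$. So if $c\notin X\cup Y$, then $X\vee Y\subseteq T'\setminus I_{\cC}(c)\subsetneq T'$.
\end{proof}

\begin{theorem}
\label{thm:jsd}
The lattice $\Tam_R$, and in particular $\Tam(P,\phi)$, is join-semidistributive and join-congruence uniform.
\end{theorem}

\begin{proof}
Let $T'=X\vee Y=X\vee Z$ and $T=X\vee(Y\cap Z)$. If $T\neq T'$, Lemma~\ref{lem:remove} gives an element of $T'\setminus T$ that lies in $(X\cup Y)\cap(X\cup Z)=X\cup(Y\cap Z)\subseteq T$. This is impossible, so $\Tam_R$ is join-semidistributive.

Now suppose that $J_a\,D\,J_b$. Then for some $U\in\Tam_R$, the element $a$ lies in $T'=J_b\vee U$ but not in $T=(J_b\setminus\{b\})\vee U$. By Lemma~\ref{lem:remove}, any element of minimum weight in $T'\setminus T$ lies in $(J_b\cup U)\setminus T\subseteq\{b\}$. Since $a\neq b$, we get $w(b)<w(a)$. Thus $D$ has no cycle, and Proposition~\ref{prop:day} applies.
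\end{proof}

For the other two properties we use the orders of \cite[Section 3.4]{Seg26}. Fix a total order $\prec$ on $R$ such that, whenever the elements involved are in $R$,
\begin{enumerate}
\item[(a)] $(y,j)\prec(x,i)$ if $j>i$;
\item[(b)] $(y,j)\prec(x,j)$ if $y>x$;
\item[(c)] $(y,j)\prec(\phi(k),j)$ if $y\not\leq\phi(k)$.
\end{enumerate}
To obtain one, sort the pairs $(y,j)$ by decreasing $j$, then by decreasing $\min\{k\mid y\leq\phi(k)\}$, and break ties so that larger elements of $P$ come earlier. The word \emph{first} always refers to $\prec$. For $c\in R$, put $A_c=\{e\in R\mid e\prec c\}$.

\begin{lemma}
\label{lem:add}
Let $T\subsetneq T'$ in $\Tam_R$, and let $c$ be the first element of $T'\setminus T$. Then $T\cup A_c$ is $R$-torclosed.
\end{lemma}

\begin{proof}
By (b), $T\cup A_c$ is an order filter. Suppose that it contains $(x,i)$ and $t=(\phi(i+1),j)$, with $i<j$, and that $(x,j)\in R\setminus A_c$. It suffices to show that $(x,i)$ and $t$ lie in $T$, since \eqref{rule} then gives $(x,j)\in T$.

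By (a) we have $c\preceq(x,j)\prec(x,i)$, so $(x,i)\in T$. For $t$, we may assume that $t\in A_c$. Then $t\prec c\preceq(x,j)$, so $c$ is in the $j$-th component by (a), and $c\leq t$ by (c). Hence $t\in T'$. Since $t$ precedes the first element of $T'\setminus T$, it lies in $T$.
\end{proof}

\begin{theorem}
\label{thm:lm}
The lattice $\Tam_R$, and in particular $\Tam(P,\phi)$, is join-extremal and left modular. Its length is $|R|$.
\end{theorem}

\begin{proof}
Let $c\in R$. By (b), $J_c\setminus\{c\}\subseteq A_c$, so Lemma~\ref{lem:add} applied to $J_c\setminus\{c\}\subsetneq J_c$ shows that $A_c\in\Tam_R$. The initial segments of $\prec$ therefore form a chain of length $|R|$ in $\Tam_R$. No chain of subsets of $R$ is longer, so $\Tam_R$ is join-extremal by \eqref{eq:jirr}.

Let $A$ be an initial segment of $\prec$, and let $X\subseteq Y$ in $\Tam_R$. Put $T=X\vee(A\cap Y)$ and $T'=(X\vee A)\cap Y$, so that $T\subseteq T'$. Suppose that $T\neq T'$, and let $c$ be the first element of $T'\setminus T$. Since $A\cap T'\subseteq A\cap Y\subseteq T$, we have $c\notin A$, and so $A\subseteq A_c$. By Lemma~\ref{lem:add}, $T\cup A_c$ is an $R$-torclosed set that contains $X$ and $A$ but not $c$. This contradicts $c\in X\vee A$. Hence $T=T'$, as required.
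\end{proof}

\begin{remark}
The two lemmas use different orders for a reason. Let $P$ consist of $\hat0$, $\hat1$ and two incomparable elements $u,v$ between them. Let $\phi$ be $\hat0<u<\hat1$, and let $R=\cC$. Take $T=\{(\hat0,0),(\hat1,2)\}$ and $T'=T\cup\{(u,2),(v,2),(\hat0,2)\}$. In $T'\setminus T$, the element of minimum weight is $(u,2)$, while the first element is $(v,2)$. The set $T'\setminus I_{\cC}((v,2))$ is not torclosed.
\end{remark}

\subsection{Edge-labellings and congruences}
\label{sec:labels}

For a cover $T\lessdot T'$ of $\Tam_R$, let $\omega(T\lessdot T')$ be the first element of $T'\setminus T$, and compare labels using $\prec$. For $R=\cC$, this is the labelling $\omega_{\mathcal L}$ of \cite{Seg26}. If $c$ has minimum weight in $T'\setminus T$, then $T\subseteq T'\setminus I_{\cC}(c)\subsetneq T'$, so $T=T'\setminus I_{\cC}(c)$ by Lemma~\ref{lem:remove}. Thus $c$ is the maximum of $T'\setminus T$, and by (b) it is also the first element. This gives
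\begin{equation}
\label{eq:cover}
T=T'\setminus I_{\cC}\bigl(\omega(T\lessdot T')\bigr).
\end{equation}

\begin{proposition}
The labelling $\omega$ is an EL-labelling of $\Tam_R$, and every interval has at most one maximal chain with decreasing labels.
\end{proposition}

\begin{proof}
We treat the interval $[T,T']$ by induction on $|T'\setminus T|$, the case $T=T'$ being trivial. Let $c$ be the first element of $T'\setminus T$. The labels along a maximal chain of $[T,T']$ are distinct elements of $T'\setminus T$, and the step at which $c$ enters has label $c$. So an increasing chain begins with the label $c$, and a decreasing chain ends with it. By \eqref{eq:cover}, the last step of a decreasing chain is determined, and the second claim follows by induction.

Put $U=T\vee J_c$. Suppose that $T<V\leq U$ and $c\notin V$, and let $c'$ be the first element of $V\setminus T$. Then $c\prec c'$. By Lemma~\ref{lem:add}, $T\cup A_{c'}$ is $R$-torclosed. It contains $T$ and $c$, hence $U$, but it omits $c'\in U$, a contradiction. Therefore $U$ covers $T$, and it is the only cover of $T$ that contains $c$. The step $T\lessdot U$ has label $c$. Every other first step in $[T,T']$, and every step in $[U,T']$, has a later label. The first claim now follows from the induction hypothesis for $[U,T']$.
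\end{proof}

For the rest of this section, assume that $P$ is a join-semilattice. Let $K_0\leq\dots\leq K_{n-1}$ be integers with $0\leq K_i\leq i$ (a \emph{Kupisch-like series}). Consider the order filter
\[
R_K=\{(x,i)\in\cC\mid x\geq\phi(K_i)\}
\]
and the map
\[
\pi\colon\cC\to R_K,\qquad \pi(x,i)=(x\vee\phi(K_i),\,i).
\]
It is well defined because $x$ and $\phi(K_i)$ are both below $\phi(i)$. It preserves the order, fixes $R_K$ pointwise, and satisfies $\pi(e)\geq e$.

\begin{lemma}
\label{lem:extend}
If $U$ is $R_K$-torclosed, then $\pi^{-1}(U)$ is torclosed and $\pi^{-1}(U)\cap R_K=U$.
\end{lemma}

\begin{proof}
By the properties just listed, $\pi^{-1}(U)$ is an order filter and meets $R_K$ in $U$. Suppose that it contains $(x,i)$ and $t=(\phi(i+1),j)$, with $i<j$. We must show that $\pi(x,j)\in U$.

If $K_j>i$, then $\pi(x,j)=(\phi(K_j),j)=\pi(t)\in U$. If $K_j\leq i$, then $t=\pi(t)\in U$, and $y=x\vee\phi(K_j)$ satisfies $y\leq\phi(i)$. Since $K_i\leq K_j$, we have $(y,i)\geq\pi(x,i)$, so $(y,i)\in U$. Now \eqref{rule} gives $\pi(x,j)=(y,j)\in U$.
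\end{proof}

\begin{proposition}
\label{prop:quotient}
The map $T\mapsto T\cap R_K$ is a surjective lattice homomorphism from $\Tam(P,\phi)$ to $\Tam_{R_K}$. In particular, the relation $T\cap R_K=T'\cap R_K$ is a lattice congruence of $\Tam(P,\phi)$.
\end{proposition}

\begin{proof}
The map takes values in $\Tam_{R_K}$ and preserves intersections. It is onto by Lemma~\ref{lem:extend}. For $T\in\Tam(P,\phi)$ and $U\in\Tam_{R_K}$, we have $\pi(T)=T\cap R_K$, and therefore
\[
T\cap R_K\subseteq U\iff T\subseteq\pi^{-1}(U).
\]
Since $\pi^{-1}(U)$ is torclosed, it follows that $U$ contains $(T\vee T')\cap R_K$ if and only if it contains both $T\cap R_K$ and $T'\cap R_K$. So the map preserves joins.
\end{proof}

\section{Main examples}
\label{sec:examples}

Take $P=os_n^d$ and $\phi(i)=(i,\dots,i)$ for $0\leq i<n$. Reading $(x,i)$ as $(x_1,\dots,x_d,i)$ identifies the set $\cC$ with $os_n^{d+1}$. Given a Kupisch series $\underline l$, put $K_i=i-l_i+1$. We have $K_0=0$, and the inequalities $1\leq l_i\leq l_{i-1}+1$ give $K_{i-1}\leq K_i\leq i$. So $K$ is a Kupisch-like series, and $R_K=os_{\underline l}^{d+1}$. As $P$ is a lattice, all of Section~\ref{sec:tamari} applies.

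\begin{proposition}
\label{prop:identify}
We have $L_{\underline l}^d=\Tam_{R_K}$.
\end{proposition}

\begin{proof}
Condition (1) of Theorem~\ref{thm:august} says that $T\subseteq R_K$ is an order filter of $\cC$. We show that, for such $T$, condition (2) is equivalent to \eqref{rule}.

Assume \eqref{rule}, and let $(x,i),(z,j)\in T$ satisfy $(x,i)\rightsquigarrow\tau_d(z,j)$. Then $i<j$ and $x\leq z\leq\phi(i+1)$, so $(\phi(i+1),j)\in T$. By Lemma~\ref{lem:extend}, the set $\pi^{-1}(T)\supseteq T$ is torclosed, so it contains $(x,j)$ as well as $(x,i)$. Every $y$ as in (2) is above one of these two elements of $\cC$. Hence $y\in\pi^{-1}(T)\cap R_K=T$.

Conversely, assume (2), and suppose that \eqref{rule} fails for some $i<j$. Thus $(\phi(i+1),j)\in T$, and there is an $x\leq\phi(i)$ with $(x,i)\in T$ and $(x,j)\in R_K\setminus T$. Choose such an $x$ maximal, and put
\[
z=(x_2+1,\dots,x_d+1,\,i+1)\in os_n^d .
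\]
We claim that $(z,j)\in T$. If $x=\phi(i)$, then $z=\phi(i+1)$ and the claim holds. Otherwise $x_1<i$. Since $z_k>x_k$ for all $k$, the element $x'=z\wedge\phi(i)$ then satisfies $x<x'\leq\phi(i)$. So $(x',i)\in T$ and $(x',j)\in R_K$, and the maximality of $x$ gives $(x',j)\in T$. As $x'\leq z$, the claim follows.

By construction $(x,i)\rightsquigarrow\tau_d(z,j)$, so (2) gives $(x,j)\in T$, a contradiction.
\end{proof}

\subsection{The higher Auslander algebras of type $\mathbf{A}$}

\begin{theorem}
\label{thm:aus}
We have $L_n^d=\Tam(os_n^d,\phi)$. This lattice is join-semidistributive, join-congruence uniform, join-extremal and left modular, and $\ell(L_n^d)=|\JIrr(L_n^d)|=\binom{n+d}{d+1}$.
\end{theorem}

\begin{proof}
For $\underline l=(1,\dots,n)$ we have $R_K=\cC=os_n^{d+1}$, which has $\binom{n+d}{d+1}$ elements. Apply Proposition~\ref{prop:identify} and Theorems~\ref{thm:jsd} and~\ref{thm:lm}.
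\end{proof}

\subsection{The higher Nakayama algebras of type $\mathbf{A}$}

\begin{theorem}
\label{thm:nak}
For every Kupisch series $\underline l$, the map $T\mapsto T\cap os_{\underline l}^{d+1}$ makes $L_{\underline l}^d$ a lattice quotient of $L_n^d$. The lattice $L_{\underline l}^d$ is join-semidistributive, join-congruence uniform, join-extremal and left modular, and its length is $|os_{\underline l}^{d+1}|$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:identify} and Theorem~\ref{thm:aus}, the first statement is a case of Proposition~\ref{prop:quotient}. The second is the case $R=R_K$ of Theorems~\ref{thm:jsd} and~\ref{thm:lm}.
\end{proof}

\section{Open questions}
\label{sec:questions}

It is asked in \cite[Section 5]{Seg26} whether every lattice of $d$-torsion classes is join-semidistributive. Our proof of join-semidistributivity uses only the last assertion of Lemma~\ref{lem:remove}. A positive answer would therefore follow from a positive answer to the next question.

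\begin{question}
Let $\mathcal U\subsetneq\mathcal U'$ be $d$-torsion classes in a $d$-cluster tilting subcategory. Is there always an indecomposable module in $\mathcal U'\setminus\mathcal U$ that belongs to $\mathcal X$ or to $\mathcal Y$ whenever $\mathcal U'=\mathcal X\vee\mathcal Y$?
\end{question}

\end{document}
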